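# Polynomial kernels do not imply approximation for $H$-free edge modification problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-free Edge Deletion problem asks for the fewest edges whose removal leaves no induced copy of $H$. In 2016, Bliznets, Cygan, Komosa and Pilipczuk conjectured that this problem, and likewise its completion variant, has a polynomial kernel exactly when it has a $\mathrm{poly}(\mathsf{OPT})$-approximation algorithm.

We show that the conjecture is false unless $\mathrm P=\mathrm{NP}$. The counterexample is the claw $K_{1,3}$, for which Yuan, Sheng and Xiao recently found a polynomial kernel. We prove that Claw-free Edge Deletion is NP-hard to approximate within any polynomial of $\mathsf{OPT}$. It is also NP-hard to approximate within $n^{1-\delta}$ for any $\delta>0$, which essentially matches the trivial algorithm.

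The same authors asked whether Diamond-free Edge Deletion has a $\mathrm{poly}(\mathsf{OPT})$-approximation. We answer this with a much smaller ratio, $O(\log\mathsf{OPT}/\log\log\mathsf{OPT})$, which also holds for the editing variant.

## 1 Introduction

Fix a graph $H$, and call a graph *$H$-free* if it has no induced subgraph isomorphic to $H$. An edge modification problem asks how many adjacencies of a given graph must be changed to make it $H$-free. In *$H$-free Edge Deletion* edges may only be removed, in *$H$-free Edge Completion* they may only be added, and in *$H$-free Edge Editing* both changes are allowed. These problems are difficult because a change that destroys one copy of $H$ can create others.

All three problems are fixed-parameter tractable in the number $k$ of changes [5], and they are NP-hard apart from a few simple cases [1]. Much of the later work concerns polynomial kernels. Kratsch and Wahlström [14] found the first $H$ without one, under the assumption $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$. Cai and Cai [6] and Marx and Sandeep [15] extended the lower bound to most graphs. The known positive cases are few. They include the diamond [7, 16] and the five-vertex prison [2]. The claw resisted for more than a decade, until Yuan, Sheng and Xiao [19] gave a polynomial kernel for deletion and Yuan [18] excluded one for completion.

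The study of approximability was begun by Bliznets, Cygan, Komosa and Pilipczuk [4]. They ruled out $\mathrm{poly}(\mathsf{OPT})$-approximation for deletion and completion when $H$ is $3$-connected with at least two non-edges, a cycle on at least four vertices, or a path on at least five vertices. Belova and Bliznets [3] proposed a classification for all $H$ with at least five vertices and reduced its proof to finitely many graphs.

**Our motivation and results.** The hardness results of [4] closely follow the kernel lower bounds. This led its authors to the following conjecture.

**Conjecture 1** ([4]). *For every graph $H$, $H$-free Edge Deletion (Completion) has a polynomial kernel if and only if it has a $\mathrm{poly}(\mathsf{OPT})$-approximation algorithm.*

The implication from kernels to approximation is the natural one. A kernel has size $\mathrm{poly}(k)$, so one hopes to take any solution of it and undo the reduction rules. This can fail for other kinds of problems, such as Tree Deletion Set [12]. Our main result shows that it fails in the setting of Conjecture 1 as well, already for a graph on four vertices.

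**Theorem 2.** *Unless $\mathrm P=\mathrm{NP}$, Claw-free Edge Deletion has no polynomial-time $\mathrm{poly}(\mathsf{OPT})$-approximation, and no polynomial-time $n^{1-\delta}$-approximation on $n$-vertex graphs for any fixed $\delta>0$. Unless the Exponential Time Hypothesis fails, it has no $\mathrm{poly}(\mathsf{OPT})$-approximation running in time $2^{o(\sqrt{\mathsf{OPT}})}\cdot n^{O(1)}$.*

The exponent $1$ is optimal. A maximal family of vertex-disjoint induced claws has at most $\mathsf{OPT}$ members, and deleting all edges incident to their vertices gives a $4n$-approximation. Combining Theorem 2 with the kernel of [19] settles the conjecture.

**Corollary 3.** *Unless $\mathrm P=\mathrm{NP}$, Conjecture 1 is false. It fails for deletion with $H=K_{1,3}$, and for completion with $H=\overline{K_{1,3}}$.*

The assumption cannot be dropped, since for $\mathrm P=\mathrm{NP}$ both properties in the conjecture hold trivially. Corollary 3 is the only place where we use the recent preprint [19]. It refutes the implication from kernels to approximation. We do not settle the converse implication.

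Bliznets et al. also asked whether the kernel for the diamond is accompanied by a $\mathrm{poly}(\mathsf{OPT})$-approximation. Here the answer is positive, and the ratio is far below polynomial.

**Theorem 4.** *Diamond-free Edge Deletion and Diamond-free Edge Editing have deterministic polynomial-time approximation algorithms with ratio $O(\log\mathsf{OPT}/\log\log\mathsf{OPT})$.*

For bounded $\mathsf{OPT}$ the ratio is understood to be constant. Thus two four-vertex graphs, both with polynomial kernels for deletion, have very different approximation thresholds: almost linear for the claw and sublogarithmic for the diamond.

**Our techniques.** Theorem 2 follows the two-step plan of [4]. We first prove hardness of a *sandwich problem*, in which some edges are undeletable and there is no budget. We then turn the undeletable edges into an approximation gap.

The general sandwich problem for claw-free graphs is known to be NP-complete [10], but this is not enough. The gadgets that protect an edge in [4] rely on $3$-connectedness, and for the claw they create new obstacles. What we can protect is the set of *all* edges at a vertex, by replacing that vertex with a large clique of twins. This device is also used in [18, 19]. Our contribution is a reduction that works with such restricted protection. One protected vertex forces its neighborhood to split into two cliques, and the split encodes a truth assignment. A small gadget then forbids exactly one way of splitting a given triple of vertices.

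For Theorem 4 we round a linear program, as is customary for cluster editing [8]. The clusters of a diamond-free graph may share vertices, so we have to group pairs of vertices instead of single vertices. We filter the pairs in two rounds, in the manner of the agreement algorithm of Cohen-Addad et al. [9] for correlation clustering. The discarded pairs are counted by a ball-growing argument in the spirit of [11]. The new point is the choice of the balls. Each is attached to an ordered pair, and the argument alternates between the two orders. The radii then grow additively, although a direct use of the constraints would multiply them by five in each step.

**Outline.** Section 2 fixes notation and states the results we use. Section 3 proves Theorem 2 and Corollary 3, and Section 4 proves Theorem 4. Section 5 lists open problems.

## 2 Preliminaries

### 2.1 Basic graph definitions

Graphs are finite and simple, and $\overline G$ is the complement of $G$. The *claw* is $K_{1,3}$. We write $(c;p,q,r)$ for an induced claw with center $c$ and leaves $p,q,r$. A graph is *quasi-line* if the neighborhood of each vertex is a union of two cliques. Every quasi-line graph is claw-free.

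The *diamond* is $K_4$ with one edge removed. A graph is diamond-free exactly when the common neighbors of the endpoints of each edge form a clique.

### 2.2 Problems, kernels and approximation algorithms

We write $\mathsf{OPT}$ for the minimum number of modifications. An *$f$-approximation* returns a solution of size at most $f\cdot\mathsf{OPT}$. A *$\mathrm{poly}(\mathsf{OPT})$-approximation* is an $\mathsf{OPT}^c$-approximation, up to a constant factor, for some constant $c$. In Conjecture 1 it must run in polynomial time.

In the decision version we are also given a budget $k$. A *polynomial kernel* is a polynomial-time algorithm that turns $(G,k)$ into an equivalent instance of size $k^{O(1)}$.

**Theorem 5** (Yuan, Sheng and Xiao [19, Theorem 1.1]). *There is a deterministic polynomial-time algorithm that maps an instance $(G,k)$ of Claw-free Edge Deletion to an equivalent instance $(G',k)$ with $k^{O(1)}$ vertices.*

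A set of pairs solves $H$-free Edge Deletion on $G$ if and only if it solves $\overline H$-free Edge Completion on $\overline G$. Hence kernels and approximation algorithms transfer between these two problems.

### 2.3 Satisfiability and the Exponential Time Hypothesis

The Exponential Time Hypothesis (ETH) implies that 3SAT with $m$ clauses cannot be solved in time $2^{o(m)}$ [13].

In NAE-3SAT a clause is an ordered triple of literals. It is satisfied if its literals do not all have the same value. The problem is NP-complete [17]. We call a formula *symmetric* if with every clause $(\ell_1,\ell_2,\ell_3)$ it contains the clause $(\neg\ell_1,\neg\ell_2,\neg\ell_3)$.

**Lemma 6.** *NAE-3SAT on symmetric formulas with $m$ clauses is NP-hard, and has no $2^{o(m)}$-time algorithm unless ETH fails.*

*Proof.* We recall the standard linear reduction from 3SAT. Introduce one global variable $f$. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $(\ell_1,\ell_2,y)$ and $(\neg y,\ell_3,f)$, where $y$ is a new variable. Negating all variables preserves satisfaction, so we may assume that $f$ is false. Then some value of $y$ satisfies both new clauses exactly when some $\ell_i$ is true. Finally, adding the negated copy of every clause does not change the set of satisfying assignments. ∎

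## 3 Hardness for the claw

### 3.1 The sandwich problem

An instance of *Vertex Sandwich Claw-free Edge Deletion* is a graph $G$ whose vertices are partitioned into *heavy* and *light* ones. An edge is *deletable* if both its endpoints are light. A *solution* is a set $F$ of deletable edges, of any size, such that $G-F$ is claw-free.

**Lemma 7.** *Given a symmetric NAE-3SAT formula $\varphi$ with $m\ge1$ clauses, one can construct in polynomial time an instance $G$ with $3m+1$ heavy and $5m$ light vertices such that:*

- *if $G$ has a solution, then $\varphi$ is satisfiable;*
- *if $\varphi$ is satisfiable, then $G$ has a solution $F$ with $|F|\le 4m^2$ for which $G-F$ is quasi-line.*

*Proof.* For each clause $(\ell_1,\ell_2,\ell_3)$ we create a *clause gadget* with eight vertices:

- three heavy vertices $z_1,z_2,z_3$;
- two light vertices $a,b$, called *selectors*;
- three light vertices $u_1,u_2,u_3$, called *terminals*.

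The vertices $z_1,z_2,z_3$ form a triangle, and each is adjacent to both selectors. The selectors are not adjacent to each other. We also add the edges
$$z_1u_1,\quad z_2u_2,\quad z_3u_3,\qquad au_1,\quad au_2,\qquad bu_2,\quad bu_3 .$$
The terminals $u_1,u_2,u_3$ receive the *labels* $\ell_1,\neg\ell_2,\ell_3$, respectively. Note the negation in the middle.

Let $Q$ be the set of all $3m$ terminals. Two terminals, from the same gadget or from different ones, are made adjacent unless their labels are complementary literals. Finally, we add one heavy vertex $w$ with neighborhood $Q$. There are no other edges.

Since $\varphi$ is symmetric, both literals of every variable occurring in $\varphi$ appear as labels.

**Claim 8.** *If $G$ has a solution, then $\varphi$ is satisfiable.*

*Proof.* Let $F$ be a solution and $G'=G-F$. Every edge of $G$ at a heavy vertex is present in $G'$.

Suppose that $G'[Q]$ has an induced path $u'uu''$. Let $z$ be the heavy neighbor of $u$ in its clause gadget. The only terminal adjacent to $z$ is $u$, so $(u;u',u'',z)$ is a claw, a contradiction. Hence $G'[Q]$ is a disjoint union of cliques.

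There are at most two such cliques, as otherwise $w$ is the center of a claw. Terminals with complementary labels are nonadjacent, so there are exactly two. Call them $Q_0$ and $Q_1$.

Two terminals labelled $\ell$ lie in the same clique, because both lie opposite to a terminal labelled $\neg\ell$. We therefore obtain a truth assignment by giving a literal the value $t$ when its terminals lie in $Q_t$.

Fix a clause gadget. The vertex $z_i$ is adjacent to $a$, $b$ and $u_i$, and $ab$ is a non-edge. So in $G'$ each $u_i$ is adjacent to a selector. Thus $au_1$ and $bu_3$ are edges of $G'$, and so is at least one of $au_2$ and $bu_2$.

- If $au_2\in E(G')$, then $u_1u_2\in E(G')$, since otherwise $(a;u_1,u_2,z_3)$ is a claw. So $\ell_1$ and $\neg\ell_2$ have the same value.
- If $bu_2\in E(G')$, then $u_2u_3\in E(G')$, since otherwise $(b;u_2,u_3,z_1)$ is a claw. So $\neg\ell_2$ and $\ell_3$ have the same value.

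In either case $\ell_2$ differs from another literal of the clause, and the clause is satisfied. ⌟

**Claim 9.** *If $\varphi$ is satisfiable, then there is a set $F$ of at most $4m^2$ deletable edges such that $G-F$ is quasi-line.*

*Proof.* Fix a satisfying assignment, and let $Q_t$ be the set of terminals whose label has value $t$. Both $Q_0$ and $Q_1$ are cliques of $G$. Delete all edges between them.

In each clause, $\ell_2$ differs in value from $\ell_1$ or from $\ell_3$. If it differs from $\ell_1$, then $u_1$ and $u_2$ lie in the same clique $Q_t$, and we delete $bu_2$. Otherwise $u_2$ and $u_3$ lie in the same clique, and we delete $au_2$. In total we delete at most $(3m)^2/4+m\le4m^2$ edges, all of them deletable.

Now each terminal $u_i$ is adjacent to exactly one selector, which we call $s_i$. The terminals adjacent to a given selector lie in the same $Q_t$. The following table covers every neighborhood by two cliques.

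| Vertex | First clique | Second clique |
|---|---|---|
| $w$ | $Q_0$ | $Q_1$ |
| terminal $u_i\in Q_t$ | $\{w\}\cup (Q_t\setminus\{u_i\})$ | $\{z_i,s_i\}$ |
| selector $s$ | $\{z_1,z_2,z_3\}$ | $\{u_i : s_i=s\}$ |
| $z_i$ | $\{u_i,s_i\}$ | $\{z_1,z_2,z_3,a,b\}\setminus\{z_i,s_i\}$ |

Hence the resulting graph is quasi-line. ⌟

Claims 8 and 9 prove the lemma. ∎

### 3.2 From the sandwich problem to hardness of approximation

For an integer $M\ge1$, let $G_M$ be obtained from $G$ by replacing each heavy vertex $v$ with a clique $\{v^1,\dots,v^M\}$. Light vertices remain single vertices. Copies of distinct vertices are adjacent exactly when the original vertices are.

**Lemma 10.** *Let $G$ be the instance constructed from $\varphi$ in Lemma 7. The graph $G_M$ has at most $9mM$ vertices, and:*

- *if $\varphi$ is satisfiable, then $G_M$ can be made quasi-line by deleting at most $4m^2$ edges;*
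- *if $\varphi$ is unsatisfiable, then making $G_M$ claw-free requires at least $M$ deletions.*

*Proof.* The number of vertices is $5m+(3m+1)M\le9mM$.

If $\varphi$ is satisfiable, delete the set $F$ from Claim 9. The resulting graph arises from $G-F$ by replacing vertices with cliques of twins. This preserves being quasi-line: enlarge the two cliques that cover $N(v)$, and add the other copies of $v$ to one of them.

Suppose now that $G_M-F'$ is claw-free and $|F'|<M$. For $i=1,\dots,M$, let *layer* $i$ consist of the light vertices and the $i$-th copy of every heavy vertex. Each layer induces a copy of $G$ in $G_M$. Two layers share only edges between light vertices, so in some layer $F'$ contains no edge at a heavy vertex. The restriction of $F'$ to this layer is a solution of $G$. By Claim 8, $\varphi$ is satisfiable. ∎

*Proof of Theorem 2.* Let $\varphi$ be a symmetric formula with $m$ clauses, and put $k=4m^2$.

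Suppose that there is a polynomial-time $K\cdot\mathsf{OPT}^c$-approximation, for integer constants $K$ and $c$. Run it on $G_M$ with $M=Kk^{c+1}+1$. By Lemma 10, it returns fewer than $M$ edges if and only if $\varphi$ is satisfiable. Since $G_M$ has polynomial size, Lemma 6 gives $\mathrm P=\mathrm{NP}$.

If the algorithm instead runs in time $2^{o(\sqrt{\mathsf{OPT}})}\cdot n^{O(1)}$, then for satisfiable $\varphi$ it halts within $2^{o(m)}$ steps. We stop it after this many steps and reject if it has not halted. This decides $\varphi$ in time $2^{o(m)}$, contradicting ETH.

For an $n^{1-\delta}$-approximation with $0<\delta<1$, take $M=(37m^3)^{\lceil1/\delta\rceil}$. If $\varphi$ is satisfiable, the algorithm returns at most
$$4m^2(9mM)^{1-\delta}\le 36m^3M^{1-\delta}<M$$
edges. Otherwise it returns at least $M$. Again $\mathrm P=\mathrm{NP}$. ∎

Corollary 3 follows from Theorems 2 and 5 and complementation.

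The construction also shows why a kernel is of no help. In $G_M$, shrinking every large clique to $k+1$ vertices preserves the answer for budget $k$. The smaller graph always has a solution of size $k^{O(1)}$, namely the set of all its edges. When $\varphi$ is unsatisfiable, this solution has no small counterpart in $G_M$.

**Corollary 11.** *The lower bounds of Theorem 2 also hold for edge deletion to any class that contains all quasi-line graphs and consists of claw-free graphs, and for $K_{1,t}$-free Edge Deletion for every fixed $t\ge3$.*

*Proof.* The first part follows from Lemma 10 as above.

For the second, attach $t-3$ new heavy pendant vertices to every vertex of $G$ before forming $G_M$. If $\varphi$ is satisfiable, then after deleting $F$ every neighborhood is a union of at most $t-1$ cliques, so there is no induced $K_{1,t}$. If $\varphi$ is unsatisfiable and fewer than $M$ edges are deleted, then some layer keeps all its edges at heavy vertices. By Claim 8 this layer contains a claw on the original vertices of $G$. The pendant neighbors of its center extend it to an induced $K_{1,t}$. The graph has $O(tmM)$ vertices, so only constants change in the proof of Theorem 2. ∎

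## 4 Approximation for the diamond

In this section we prove Theorem 4. Deletion and editing are treated together.

### 4.1 The linear program and the algorithm

Let $G=(V,E)$ be the input graph. For each pair of distinct vertices take a variable $x_{uv}=x_{vu}\in[0,1]$, and put $x_{uu}=0$. The intended values are $0$ for edges of the output graph and $1$ for its non-edges. For all distinct $a,b,c,d$ we require
$$x_{ad}\le x_{bc}+x_{ab}+x_{ac}+x_{db}+x_{dc}.\tag{1}$$
For deletion we also require $x_{uv}=1$ whenever $uv\notin E$.

Define $\mathrm{cost}(uv)=x_{uv}$ for $uv\in E$, and $\mathrm{cost}(uv)=1-x_{uv}$ otherwise. We compute a solution $x$ of minimum total cost $\lambda$. Every diamond-free graph satisfies (1), so $\lambda\le\mathsf{OPT}$.

Inequality (1) is trivially true if $a=d$, or if $a$ or $d$ belongs to $\{b,c\}$. We may therefore use it whenever $b\ne c$, and we then say that we apply it with *spine* $bc$.

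Let $L\ge1$ be the least integer with $(L+1)!\ge2(61+4L)\lambda$. Put
$$r_{-1}=1,\qquad r_j=61+4j\quad(0\le j\le L),\qquad \varepsilon=\frac1{2r_L}.$$
Then $\lambda/\varepsilon\le(L+1)!$. Moreover, $1/\varepsilon=O(\log\lambda/\log\log\lambda)$ for large $\lambda$, and $1/\varepsilon=O(1)$ for bounded $\lambda$. It thus suffices to find a solution of size $O(\lambda/\varepsilon)$.

Call a pair *costly* if its cost is at least $\varepsilon$. There are at most $\lambda/\varepsilon$ costly pairs. Note that every pair with $x_{uv}\le1/2$ has $\mathrm{cost}(uv)\ge x_{uv}$.

A pair $uv$ of distinct vertices is *short* if $x_{uv}\le\varepsilon$. Let $A(u)=\{w\in V:x_{uw}\le\varepsilon\}$, so that $u\in A(u)$. For a short pair $uv$ and $-1\le j\le L$ define
$$C(uv)=A(u)\cap A(v),\qquad B_j(u,v)=\{w\in A(u):x_{vw}\le r_j\varepsilon\},$$
$$\beta_j(uv)=\max\bigl(|B_j(u,v)|,\,|B_j(v,u)|\bigr).$$
The sets $B_j(u,v)$ grow with $j$, and $B_{-1}(u,v)=C(uv)\supseteq\{u,v\}$.

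We filter the short pairs twice.

- A short pair $e$ is *good* if $\beta_0(e)\le\frac{21}{20}|C(e)|$, and *bad* otherwise.
- For a good pair $uv$, let $W(uv)$ consist of $u$, $v$, and all other $w\in C(uv)$ for which both $uw$ and $vw$ are good. The pair is *solid* if $|W(uv)|\ge\frac{19}{20}|C(uv)|$.

Two short pairs $uv$ and $uv'$ with a common endpoint $u$ are *linked* if $x_{vv'}\le57\varepsilon$. In particular, every short pair is linked to itself.

**The algorithm.** Form the graph whose nodes are the solid pairs and whose edges join linked pairs. For each connected component $\mathcal K$, let $V(\mathcal K)$ be the set of endpoints of its pairs. Let $G'$ be the graph on $V$ in which two vertices are adjacent exactly when some $V(\mathcal K)$ contains both. Output $E\,\triangle\,E(G')$.

The algorithm clearly runs in polynomial time. Its analysis repeatedly uses the following observation.

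**Lemma 12.** *If a good pair $e$ is linked to a short pair $f$, then $|C(f)\setminus C(e)|\le\frac1{20}|C(e)|$. In particular, $|C(f)|\le\frac{21}{20}|C(e)|$.*

*Proof.* Write $e=uv$ and $f=uv'$, and let $w\in C(f)$. Applying (1) with spine $uv'$ gives
$$x_{vw}\le x_{uv'}+x_{vu}+x_{vv'}+x_{wu}+x_{wv'}\le61\varepsilon .$$
Since $w\in A(u)$, we get $C(f)\subseteq B_0(u,v)$. This set contains $C(e)$ and has at most $\frac{21}{20}|C(e)|$ elements. ∎

### 4.2 Feasibility

We first show that long chains of links do not lead to distant vertices.

**Lemma 13.** *For every component $\mathcal K$ and all $a,a'\in V(\mathcal K)$ we have $x_{aa'}\le9\varepsilon$.*

*Proof.* Call two solid pairs $e,f$ *close* if $|W(e)\cap W(f)|\ge2$.

**Claim 14.** *If $e$ and $f$ are close, then $x_{aa'}\le9\varepsilon$ for all $a\in e$ and $a'\in f$. Moreover, there are good pairs $e=e_0,e_1,e_2,e_3=f$ in which consecutive pairs are linked.*

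*Proof.* Take distinct $w,w'\in W(e)\cap W(f)$. Applying (1) with spine $e$ gives $x_{ww'}\le5\varepsilon$. Applying it with spine $ww'$ then gives $x_{aa'}\le9\varepsilon$.

Write $e=uv$ and $f=u'v'$ with $u\ne w$ and $u'\ne w$. By the definition of $W$, the pairs $uw$ and $u'w$ are good. We have $x_{vw}\le\varepsilon$, $x_{uu'}\le9\varepsilon$ and $x_{wv'}\le\varepsilon$. So $uv,\ uw,\ u'w,\ u'v'$ is the required sequence. ⌟

It remains to show that any two pairs of $\mathcal K$ are close. Every solid pair is close to itself. By induction along a path in $\mathcal K$, it suffices to prove that if $e$ is close to $f$, and $f$ is linked to a solid pair $g$, then $e$ is close to $g$.

By Claim 14 there are good pairs $e=e_0,e_1,\dots,e_4=g$ in which consecutive pairs are linked. The rest of the argument uses only this sequence and is symmetric in $e$ and $g$. So assume that $s=|C(g)|\ge|C(e)|$. Lemma 12 gives $|C(e_i)|\le(21/20)^is$, and hence
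$$|C(g)\setminus C(e)|\le\sum_{i=0}^3|C(e_{i+1})\setminus C(e_i)|\le\Bigl(\bigl(\tfrac{21}{20}\bigr)^4-1\Bigr)s<\frac s4 .$$
Since $e$ and $g$ are solid and $s\ge2$,
$$|W(e)\cap W(g)|>\frac{3s}4-\frac s{20}-\frac s{20}>\frac s2\ge1 .$$
Thus $e$ and $g$ are close. ∎

**Lemma 15.** *The graph $G'$ is diamond-free. In the deletion variant it is a subgraph of $G$.*

*Proof.* By Lemma 13, every edge $uv$ of $G'$ has $x_{uv}\le9\varepsilon<1$. This proves the second statement.

Consider an edge $ab$ of $G'$, and fix a component $\mathcal K$ with $a,b\in V(\mathcal K)$. We show that every common neighbor $c$ of $a$ and $b$ in $G'$ lies in $V(\mathcal K)$. As $V(\mathcal K)$ is a clique of $G'$, this proves the first statement.

Let $\mathcal K'$ be a component with $a,c\in V(\mathcal K')$. Choose solid pairs $av\in\mathcal K$ and $av'\in\mathcal K'$. Apply (1) first with spine $ab$ and then with spine $ac$, using Lemma 13:
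$$x_{vc}\le x_{ab}+x_{va}+x_{vb}+x_{ca}+x_{cb}\le(9+1+9+9+9)\varepsilon=37\varepsilon,$$
$$x_{vv'}\le x_{ac}+x_{va}+x_{vc}+x_{v'a}+x_{v'c}\le(9+1+37+1+9)\varepsilon=57\varepsilon .$$
So $av$ and $av'$ are linked. Hence $\mathcal K'=\mathcal K$ and $c\in V(\mathcal K)$. ∎

### 4.3 Bounding the cost

All solid pairs are edges of $G'$, so the main task is to count the short pairs that the two filters discard.

**Lemma 16.** *There are at most $84\lambda/\varepsilon$ bad pairs.*

*Proof.* Each bad pair will distribute one unit of charge among ordered pairs of vertices.

Let $e=uv$ be bad. We first show that some $j\in\{0,\dots,L-1\}$ satisfies
$$\beta_{j+1}(e)\le(j+2)\,\beta_j(e).\tag{2}$$
Each $w\in B_L(u,v)\setminus C(e)$ has $\varepsilon<x_{vw}\le1/2$, so the pair $vw$ is costly. The same holds with $u$ and $v$ exchanged. Therefore
$$\beta_L(e)\le|C(e)|+\lambda/\varepsilon\le\beta_0(e)+(L+1)!\le(L+1)!\,\beta_0(e),$$
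where the last step uses that both $\beta_0(e)$ and $(L+1)!$ are at least $2$. If (2) failed for all $j$, we would have $\beta_L(e)>(L+1)!\,\beta_0(e)$, a contradiction.

Take the least $j$ satisfying (2). Name the endpoints of $e$ so that $|B_j(u,v)|=\beta_j(e)$, and put
$$S(e)=B_j(u,v)\setminus B_{j-1}(u,v).$$
If $j=0$, then $|S(e)|=\beta_0(e)-|C(e)|>\beta_0(e)/21$, because $e$ is bad. If $j\ge1$, then minimality gives $\beta_j(e)>2\beta_{j-1}(e)$, so $|S(e)|>\beta_j(e)/2$. In both cases (2) yields
$$\beta_{j+1}(e)\le21(j+2)\,|S(e)|.\tag{3}$$
The pair $e$ sends charge $1/|S(e)|$ to the ordered pair $(v,w)$ for each $w\in S(e)$.

Now fix an ordered pair $(v,w)$ that receives charge. Then $v\neq w$, and the index $j$ of any sender satisfies
$$r_{j-1}\varepsilon<x_{vw}\le r_j\varepsilon .$$
So all senders have the same index $j$. Let $U$ be the set of vertices $u$ such that $uv$ sends charge to $(v,w)$. Then $U\subseteq A(v)\cap A(w)$. For $u,u'\in U$, applying (1) with spine $vw$ gives
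$$x_{uu'}\le x_{vw}+4\varepsilon\le r_{j+1}\varepsilon .$$
Hence $U\subseteq B_{j+1}(v,u)$ for every $u\in U$. Note that $u$ and $v$ have changed places here.

By (3), $|U|\le21(j+2)|S(uv)|$ for every $u\in U$. So each sender contributes at most $21(j+2)/|U|$. Since $j+2\le2r_{j-1}$ and $x_{vw}\le1/2$, the total charge received by $(v,w)$ is at most
$$21(j+2)\le42\,r_{j-1}\le42\,x_{vw}/\varepsilon\le42\,\mathrm{cost}(vw)/\varepsilon .$$
Summing over both orders of all pairs proves the lemma. ∎

**Lemma 17.** *The number of good pairs that are not solid is at most $42$ times the number of bad pairs.*

*Proof.* Let $e$ be good but not solid, and put $D(e)=C(e)\setminus W(e)$. Then $|D(e)|>|C(e)|/20$. For each $w\in D(e)$ choose an endpoint $u$ of $e$ such that $uw$ is bad, and send charge $1/|D(e)|$ to the ordered pair $(u,w)$. Thus $e$ sends one unit in total.

Fix $(u,w)$ with $uw$ bad. Let $U$ be the set of vertices $v$ such that $uv$ sends charge to $(u,w)$. For $v\in U$ we have $x_{uv}\le\varepsilon$ and $x_{vw}\le\varepsilon$. So $U\subseteq C(uw)$, and the good pair $uv$ is linked to $uw$. By Lemma 12,
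$$|U|\le|C(uw)|\le\tfrac{21}{20}|C(uv)|<21\,|D(uv)| .$$
Hence $(u,w)$ receives at most $21$, and each bad pair receives at most $42$ over its two orders. ∎

*Proof of Theorem 4.* By Lemma 15 the output is feasible.

A pair $uv\in E(G')\setminus E$ has $x_{uv}\le9\varepsilon\le1/2$ by Lemma 13. Its cost is at least $1/2$, so it is costly.

A pair $uv\in E\setminus E(G')$ is not solid. So it either has $x_{uv}>\varepsilon$ and is costly, or it is bad, or it is good but not solid.

By Lemmas 16 and 17, the output has at most
$$(1+84+42\cdot84)\,\lambda/\varepsilon=O(\lambda/\varepsilon)$$
pairs. Since $\lambda\le\mathsf{OPT}$, the choice of $\varepsilon$ gives the ratio $O(\log\mathsf{OPT}/\log\log\mathsf{OPT})$. ∎

## 5 Conclusions

Unless $\mathrm P=\mathrm{NP}$, a polynomial kernel for $H$-free Edge Deletion does not guarantee any ratio polynomial in $\mathsf{OPT}$. Claw-free Edge Deletion has such a kernel, and yet the trivial approximation algorithm for it is essentially optimal. For the diamond, the kernel is accompanied by a sublogarithmic ratio. Three questions remain open.

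1. Does a $\mathrm{poly}(\mathsf{OPT})$-approximation imply a polynomial kernel? The natural test case is Claw-free Edge Completion, which has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$ [18]. Our reduction does not carry over, because it relies on non-edges between light vertices remaining non-edges.
2. Does Diamond-free Edge Deletion have a constant-factor approximation?
3. Claw-free Edge Deletion can be solved exactly in time $3^{\mathsf{OPT}}\cdot n^{O(1)}$, while our lower bound has $\sqrt{\mathsf{OPT}}$ in the exponent. Is there a $\mathrm{poly}(\mathsf{OPT})$-approximation running in time $2^{o(\mathsf{OPT})}\cdot n^{O(1)}$?
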